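\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The integral structure of stringy $E$-functions of Gorenstein polytopes}
\author{Claude}
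\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nill and Schepers proved that the stringy $E$-function of a Gorenstein polytope is a polynomial. We determine the group generated by these polynomials in every Calabi-Yau dimension. It is cut out by the Hodge symmetries, the relations conjectured by Batyrev and Nill, and two further congruences, one of which is an analogue of the Rokhlin-Ochanine theorem. The group is already generated by smooth complete intersections in products of projective spaces. Moreover, a nonzero stringy $E$-function is divisible by its constant coefficient, which is a power of $2$, and in positive Calabi-Yau dimension the quotient still lies in the group. We deduce the optimal divisibility of the stringy Euler number and the list of all stringy $E$-functions up to Calabi-Yau dimension two.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of which polynomials arise as stringy $E$-functions of Gorenstein polytopes. Let us first explain where this function comes from and what geometry leads one to expect of it.

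The \textit{Hodge polynomial} of a smooth projective variety $X$ is
\[ E(X;u,v)=\sum_{p,q}(-1)^{p+q}h^{p,q}(X)\,u^pv^q .\]
Batyrev and Borisov \cite{BB} computed it, and its stringy version in the singular case, for the Calabi-Yau complete intersections attached to nef-partitions. In the form given by Borisov and Mavlyutov \cite{BM}, the answer is a sum over the faces of a Gorenstein polytope. This sum makes sense for every Gorenstein polytope $P$, and Batyrev and Nill \cite{BN} called it the \textit{stringy $E$-function} $E_{st}(P;u,v)$ (see Definition~\ref{defE}). If $P$ has dimension $d$ and index $r$, the role of $\dim X$ is played by the \textit{Calabi-Yau dimension} $n=d+1-2r$.

In general no Calabi-Yau variety is attached to $P$. Batyrev and Nill nevertheless conjectured that $E_{st}(P)$ is a polynomial, that it has degree $2n$ unless it vanishes, and that it satisfies (E2) and (E3) below \cite[Conj.\ 4.10]{BN}. They obtained this from geometry when $P$ or its dual is a Cayley polytope of length $r$ \cite[Cor.\ 4.18]{BN}. They also asked whether the leading coefficient, which equals the constant one, is always a power of $2$. Polynomiality was proved by Nill and Schepers \cite{NS}. The statement on the degree was recently proved by Knupfer and Nill \cite{KN}, building on work of Borger, Kretschmer and Nill \cite{BKN}.

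The conjectured relations turn out not to be the only constraints. The complete list is as follows.

\begin{definition}
For $n\geq 0$ let $\cE_n$ be the group of all $f\in\Z[u,v]$ such that
\begin{itemize}
\item[(E1)] $f(u,v)=f(v,u)=(uv)^nf(u^{-1},v^{-1})$,
\item[(E2)] $f(u,0)=(-u)^nf(u^{-1},0)$,
\item[(E3)] $\frac{d^2}{du^2}f(u,1)|_{u=1}=\frac{n(3n-5)}{12}f(1,1)$,
\item[(E4)] $f(1,0)$ is even,
\item[(E5)] $f(-1,1)$ is even, and it is divisible by $16$ if $n\equiv 2\pmod 4$.
\end{itemize}
\end{definition}

For a Calabi-Yau manifold, (E2) is Serre duality and (E3) is the Libgober-Wood identity \cite{LW}; see \cite{Ba,BS} for stringy versions. The numbers $f(1,0)$ and $f(-1,1)$ are the holomorphic Euler characteristic and the signature, and the divisibility by $16$ is the theorem of Rokhlin and Ochanine \cite{Oc}. The two parity conditions, however, can fail for Calabi-Yau manifolds (see Remark~\ref{sharp}).

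By a \textit{CICY} we mean a general complete intersection in $\PP^{k_1}\times\cdots\times\PP^{k_l}$ of hypersurfaces whose multidegrees add up to $(k_1+1,\ldots,k_l+1)$. We prove two theorems.

\begin{theorem}\label{A}
Let $P$ be a nonempty Gorenstein polytope of Calabi-Yau dimension $n$ with $E_{st}(P)\neq0$. Then $E_{st}(P;0,0)=2^k$ for some $k\geq0$. If $n=0$, then $E_{st}(P)=2^k$ and $k\geq1$. If $n\geq1$, then
\[ 2^{-k}E_{st}(P;u,v)\in\cE_n .\]
\end{theorem}

\begin{theorem}\label{B}
For every $n\geq0$ the following groups coincide:
\begin{itemize}
\item[(1)] the group generated by the Hodge polynomials of $n$-dimensional CICYs,
\item[(2)] the group generated by the stringy $E$-functions of nonempty Gorenstein polytopes of Calabi-Yau dimension $n$,
\item[(3)] the group $\cE_n$.
\end{itemize}
\end{theorem}

So every stringy $E$-function is an integral combination of Hodge polynomials of smooth Calabi-Yau varieties. Moreover, every linear relation or congruence that holds for all stringy $E$-functions of Calabi-Yau dimension $n$ follows from (E1)--(E5).

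In Section~\ref{joins} we apply the comparison argument of Nill and Schepers to each factor of the finest join decomposition of $P$. This gives the divisibility by $2^k$, as well as (E2) and (E4). In Section~\ref{elliptic} we attach an elliptic function to $P$ and use it to complete the proof of Theorem~\ref{A}. Theorem~\ref{B} is proved in Section~\ref{cicy} by means of complex bordism. It is modelled on the determination of the Hodge ring of K\"ahler manifolds by Kotschick and Schreieder \cite{KoS}. Section~\ref{questions} lists what remains open.

\section{Definitions and preliminaries}

Our conventions are those of \cite{NS}, except that we work with cones throughout.

\subsection{Gorenstein cones and the stringy $E$-function}

Let $P$ be a nonempty Gorenstein polytope of dimension $d$ and index $r$. Let $M,N$ be dual lattices of rank $D=d+1$, let $K\subset M_\R$ be the cone over $P$, and let $K^\vee\subset N_\R$ be the dual cone, which is the cone over the dual Gorenstein polytope $P^\times$. The vertex sets $V\subset M$ of $P$ and $V^\times\subset N$ of $P^\times$ consist of the primitive generators of the rays. There are interior lattice points $m\in K$ and $\ell\in K^\vee$ with
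\[ \pr{x}{\ell}=1\ \ (x\in V),\qquad \pr{m}{y}=1\ \ (y\in V^\times),\qquad \pr{m}{\ell}=r .\]
Thus $n=D-2r$. For a face $F\leq K$, we write $\dim F$ for its dimension as a cone and $F^*\leq K^\vee$ for the dual face. Put
\begin{align*}
h^*_F(t)&=(1-t)^{\dim F}\sum_{x\in F\cap M}t^{\pr{x}{\ell}},\\
\St(F,t)&=\sum_{G\leq F}(-1)^{\dim F-\dim G}\,h^*_G(t)\,g([G,F],t),
\end{align*}
and likewise for faces of $K^\vee$. Here $g$ is Stanley's $g$-polynomial as in \cite[Def.\ 2.10]{NS}. It has nonnegative coefficients, it is multiplicative for products of posets, and for $G<G'$ it has the convolution property
\begin{equation}\label{conv}
\begin{split}
&\sum_{G\leq F\leq G'}(-1)^{\dim F}g([G,F],t)\,g([F,G']^*,t)=0,\\
&\sum_{G\leq F\leq G'}(-1)^{\dim F}g([G,F]^*,t)\,g([F,G'],t)=0,
\end{split}
\end{equation}
where a star on an interval denotes the dual poset \cite[Rem.\ 2.11, Thm.\ 2.12]{NS}.

\begin{definition}\label{defE}
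The \textit{stringy $E$-function} of $P$ is
\[ E_{st}(P;u,v)=(uv)^{-r}\sum_{F\leq K}(-u)^{\dim F}\,\St(F,u^{-1}v)\,\St(F^*,uv).\]
\end{definition}

We use the following known results.

\begin{theorem}\label{known}
${}$
\begin{itemize}
\item[(1)] $E_{st}(P)$ lies in $\Z[u,v]$, satisfies \textnormal{(E1)}, and vanishes if $n<0$. Its coefficient of $u^pv^q$ is $(-1)^{p+q}$ times a nonnegative integer.
\item[(2)] If $E_{st}(P)\neq0$, then $t^r$ occurs in both $\St(K,t)$ and $\St(K^\vee,t)$.
\item[(3)] The Hodge polynomial of an $n$-dimensional CICY is the stringy $E$-function of a nonempty Gorenstein polytope of Calabi-Yau dimension $n$.
\end{itemize}
\end{theorem}

Part (1) is \cite[Prop.\ 3.2, Rem.\ 3.4, Cor.\ 3.7]{NS}. In (2), we have $\St(K,t)\neq0$ by \cite[Thm.\ 1.5]{KN}. By \cite[Prop.\ 6.9, Cor.\ 6.12]{BKN} both polynomials are then nonzero of degree $D-r$, and they are palindromic with centre $D/2$. Part (3) is a special case of the Batyrev-Borisov formula \cite[Thm.\ 4.14]{BB}, \cite[Thm.\ 7.2]{BM}.

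\subsection{Refining by cosets}

Let $L$ and $L^\times$ be the lattices generated by $V$ and $V^\times$. Let $\widehat M$ be the dual of $L^\times$ and $\widehat N$ the dual of $L$. Then $L\subset M\subset\widehat M$ and $L^\times\subset N\subset\widehat N$. We write $\ee(z)=\exp(2\pi iz)$. The finite groups
\[ \Gamma=\widehat M/L,\qquad \Gamma^\times=\widehat N/L^\times \]
are dual to each other under $\ee(\pr{\cdot}{\cdot})$.

For a coset $c\in\Gamma$ we define $h^*_F(c,t)$ and $\St(F,c,t)$ by the formulas above, with $F\cap M$ replaced by $F\cap c$. The exponents of $t$ are now rational. Summing over $c\in M/L$ gives back $h^*_F(t)$ and $\St(F,t)$. We do the same for faces of $K^\vee$ and cosets in $\Gamma^\times$. A similar refinement appears in \cite{Sta}.

We shall use Stanley's reciprocity theorem in the form
\begin{equation}\label{recip}
\sum_{x\in F\cap c}\ee(-\pr{x}{\beta})=(-1)^{\dim F}\sum_{x\in(\relint F)\cap(-c)}\ee(\pr{x}{\beta}),
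\end{equation}
an identity of rational functions. It follows from the usual statement for the lattice $\widehat M$ by separating cosets, since the denominators involve only exponents in $L$.

\begin{lemma}\label{coset}
Let $F\leq K$, $c\in\Gamma$ and $c'\in\Gamma^\times$.
\begin{itemize}
\item[(1)] $\St(F,c,t)$ is a finite sum of powers of $t$ with nonnegative integer coefficients, and $\St(F,c,t)=t^{\dim F}\St(F,-c,t^{-1})$.
\item[(2)] Coefficientwise, $\St(F,c,t)\leq(1-t)^{\dim F}\sum_{x\in(\relint F)\cap c}t^{\pr{x}{\ell}}$. In particular, if $t^\lambda$ occurs in $\St(F,c,t)$, then some $x\in(\relint F)\cap c$ has $\pr{x}{\ell}\leq\lambda$.
\item[(3)] We have
\[\sum_{F\leq K}(-1)^{\dim F}\St(F,c,t)\St(F^*,c',t)=\sum_{F\leq K}(-1)^{\dim F}h^*_F(c,t)h^*_{F^*}(c',t).\]
\end{itemize}
\end{lemma}

\begin{proof}
Triangulate $F$ without adding rays. For a cone $\sigma$ of the triangulation, let $B_\sigma(c,t)$ be the sum of $t^{\pr{x}{\ell}}$ over the points $x\in c$ in the relatively open parallelepiped spanned by $V\cap\sigma$. Since $V\subset L$, subtracting integer parts gives $h^*_F(c,t)=\sum_\sigma B_\sigma(c,t)h_{\mathrm{link}(\sigma)}(t)$, and similarly for the faces of $F$. Hence
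\[ \St(F,c,t)=\sum_\sigma B_\sigma(c,t)\,l_\sigma(t),\]
where $l_\sigma$ is, by its definition, the relative local $h$-polynomial of the triangulation at $\sigma$. It has nonnegative coefficients and satisfies $l_\sigma(t)=t^{\dim F-\dim\sigma}l_\sigma(t^{-1})$ by \cite[Cor.\ 4.5, Thm.\ 6.1]{KaS}. Reflecting the parallelepiped in its centre gives $B_\sigma(c,t)=t^{\dim\sigma}B_\sigma(-c,t^{-1})$. This proves (1).

By (\ref{conv}), the definition of $\St$ inverts to
\[ h^*_F(c,t)=\sum_{G\leq F}\St(G,c,t)\,g([G,F]^*,t).\]
So $\St\leq h^*$, and by (1) we get $\St(F,c,t)\leq t^{\dim F}h^*_F(-c,t^{-1})$. With (\ref{recip}) this is (2). For (3), insert the inversion formulas for $F$ and $F^*$ on the right and apply (\ref{conv}) again.
\end{proof}

\section{Joins and the constant coefficient}\label{joins}

In this section and the next we assume that $E:=E_{st}(P)$ is nonzero.

Write $K=K_1\oplus\cdots\oplus K_s$ as a direct sum of nonzero cones, none of which is a direct sum of two nonzero cones. In other words, we write $P$ as a join of as many faces as possible. The lattices $M$ and $N$ need not respect this decomposition. But $L,L^\times,\widehat M,\widehat N$ do, and hence so do $\Gamma$ and $\Gamma^\times$. We indicate components by a subscript $i$, and sums of components over a set $I\subset[s]=\{1,\ldots,s\}$ by a subscript $I$. Put
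\[ D_i=\dim K_i,\qquad r_i=\pr{m_i}{\ell_i}\in\mathbb{Q},\qquad n_i=D_i-2r_i .\]
Since $m_i$ takes the value $1$ on all of $V_i^\times=V^\times\cap K_i^\vee$, we have
\begin{equation}\label{interior}
\widehat M_i\cap\relint K_i=m_i+(\widehat M_i\cap K_i),
\end{equation}
and dually for $\ell_i$. Lemma~\ref{coset} does not involve $M$ or $N$, so it applies to each $K_i$. For $F\leq K_i$, the dual face $F^*$ is taken in $K_i^\vee$.

The next lemma is the argument of \cite[Thms.\ 3.6 and 4.12]{NS}, applied to one summand.

\begin{lemma}\label{strict}
Let $F\leq K_i$ with $F\neq\{0\},K_i$. Let $x\in\widehat M_i\cap\relint F$ and $y\in\widehat N_i\cap\relint F^*$. Then $\pr{x}{\ell}+\pr{m}{y}>r_i$.
\end{lemma}

\begin{proof}
Write $m_i=m'+m''$, where $m'\in F$ and $m''$ is a combination of all elements of $V_i\setminus F$ with positive coefficients. Write $\ell_i=\ell'+\ell''$ in the same way with respect to $F^*$. On $V_i\setminus F$ the point $y$ takes positive integer values, so $\pr{m''}{\ell_i-y}\leq0$. Similarly $\pr{m_i-x}{\ell''}\leq0$. As $\pr{x}{y}=\pr{m'-x}{\ell'-y}=0$, we get
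\begin{align*}
r_i-\pr{x}{\ell}-\pr{m}{y}&=\pr{m_i-x}{\ell_i-y}\\
&=\pr{m''}{\ell_i-y}+\pr{m_i-x}{\ell''}-\pr{m''}{\ell''}\leq-\pr{m''}{\ell''}.
\end{align*}
Suppose that $\pr{m''}{\ell''}=0$. Then every element of $V_i^\times$ vanishes on $\lin F$ or on $\lin(V_i\setminus F)$. These two subspaces therefore meet only in $0$, and $K_i$ decomposes, a contradiction.
\end{proof}

For $c\in\Gamma_i$ and $c'\in\Gamma_i^\times$ put
\[ E_i(c,c')=(uv)^{-r_i}\sum_{F\leq K_i}(-u)^{\dim F}\,\St(F,c,u^{-1}v)\,\St(F^*,c',uv).\]
This is an integral combination of monomials with rational exponents. Every face of $K$ is a direct sum of faces $F_i\leq K_i$, and $\St(F,c,t)=\prod_i\St(F_i,c_i,t)$ because $h^*$ and $g$ are multiplicative. Therefore
\begin{equation}\label{product}
E=\sum_{c\in M/L}\ \sum_{c'\in N/L^\times}\ \prod_{i=1}^sE_i(c_i,c_i').
\end{equation}
Below, $[\,\cdot\,]$ is $1$ if the condition inside holds and $0$ otherwise, and we identify points with their cosets.

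\begin{lemma}\label{factor}
For every $i$ we have $n_i\geq0$. No negative power of $v$ occurs in $E_i(c,c')$, and its part of degree $0$ in $v$ is
\begin{equation}\label{corner}
[c=0,\ c'=\ell_i]+(-1)^{D_i}u^{n_i}\,[c=m_i,\ c'=0].
\end{equation}
If $n_i=0$, then $E_i(c,c')$ equals \textnormal{(\ref{corner})}, and $2\Gamma_i=2\Gamma_i^\times=0$.
\end{lemma}

\begin{proof}
By (\ref{interior}) and Lemma~\ref{coset}~(2), all exponents in $\St(K_i,c,t)$ are at least $r_i$. Moreover, $t^{r_i}$ can occur only for $c=m_i$, with coefficient at most $1$. Since $t^r$ occurs in $\St(K,t)$ by Theorem~\ref{known}~(2), this coefficient is $1$ for every $i$. The same holds for $K_i^\vee$ and $\ell_i$. Lemma~\ref{coset}~(1) now gives $D_i-r_i\geq r_i$, that is, $n_i\geq0$. The faces $\{0\}$ and $K_i$ contribute (\ref{corner}) and terms of positive degree in $v$. By Lemmas~\ref{coset}~(2) and~\ref{strict}, the other faces contribute only terms of positive degree in $v$.

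Let $n_i=0$. By Lemma~\ref{coset}~(1) we then have $\St(K_i,c,t)=[c=m_i]\,t^{r_i}$, and $m_i=-m_i$ in $\Gamma_i$. The dual statements hold as well. Suppose that a face $F\neq\{0\},K_i$ contributes to $E_i(c,c')$. One of $\St(F,\pm c,t)$ contains an exponent at most $\frac12\dim F$, and likewise for $F^*$. This yields points $x,y$ as in Lemma~\ref{strict} with $\pr{x}{\ell}+\pr{m}{y}\leq D_i/2=r_i$, which is impossible. So $E_i(c,c')$ equals (\ref{corner}).

We now regard this constant as a function $\varphi$ on $\Gamma_i\times\Gamma_i^\times$. It is supported on at most two points, both killed by $2$. It is not zero: if the two points coincide, then $m_i\in L$, so $r_i\in\Z$ and $D_i$ is even. By Lemma~\ref{coset}~(3),
\[ \varphi(c,c')=\sum_{F\leq K_i}(-1)^{\dim F}h^*_F(c,1)\,h^*_{F^*}(c',1).\]
Let $H_F\subset\Gamma_i$ be the image of $\widehat M_i\cap\lin F$. For $c\notin H_F$ we have $h^*_F(c,1)=0$. For $c\in H_F$, the set $c\cap\lin F$ is a translate of $L\cap\lin F$, so $h^*_F(c,1)$ is a normalised volume that does not depend on $c$. The corresponding subgroup $H_{F^*}\subset\Gamma_i^\times$ is the annihilator of $H_F$, because every integral linear form on $\widehat M_i\cap\lin F$ is the restriction of an element of $L_i^\times$. So $\varphi$ is a linear combination of indicator functions of subgroups of the form $H\times H^\perp$. Each of these equals its own Fourier transform, and hence
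\[ \varphi(c,c')=\frac1{|\Gamma_i|}\sum_{b,b'}\varphi(b,b')\,\ee\bigl(\pr{c}{b'}+\pr{b}{c'}\bigr).\]
Since the support of $\varphi$ is killed by $2$, the right side is invariant under translation by $2\Gamma_i\times2\Gamma_i^\times$. This group has order $|2\Gamma_i|^2$, and the support has one or two points. Thus the group is trivial.
\end{proof}

We consider the subsets of $[s]$ as a group under the symmetric difference $\triangle$, and put
\[ \cJ=\{I\subset[s]\mid m_I\in M,\ \ell_I\in N\},\quad Z=\{i\mid n_i=0\},\quad \cJ_0=\{I\in\cJ\mid I\subset Z\}.\]
For $I\in\cJ$ we have $r_I=\pr{m_I}{\ell}\in\Z$, so $n_I$ is an integer of the same parity as $D_I$. The set $\cJ$ is closed under complements. By Lemma~\ref{factor}, $2m_i\in L$ and $2\ell_i\in L^\times$ for $i\in Z$. Hence $\cJ_0$ is a subgroup, say of order $2^k$, and it acts on $\cJ$ by $\triangle$. Let $\cJ_1$ be the group generated by $\cJ_0$ and $[s]$. If $n>0$, it has order $2^{k+1}$.

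\begin{proposition}\label{boundary}
We have $E(u,0)=\sum_{I\in\cJ}(-u)^{n_I}$. In particular $E(0,0)=2^k$, and $E$ satisfies \textnormal{(E2)}. All coefficients of $E$ are divisible by $2^k$. If $n=0$ then $k\geq1$, and if $n>0$ then $2^{k+1}$ divides $E(1,0)$.
\end{proposition}

\begin{proof}
The formula follows from (\ref{product}) and (\ref{corner}), and passing to complements gives (E2). By Lemma~\ref{factor},
\[ E=\sum_{I\subset Z}(-1)^{D_I}\sum_{c,c'}\ \prod_{i\notin Z}E_i(c_i,c_i'),\]
where $c\in\bigoplus_{i\notin Z}\Gamma_i$ and $c'\in\bigoplus_{i\notin Z}\Gamma_i^\times$ are subject to $m_I+c\in M/L$ and $\ell_{Z\setminus I}+c'\in N/L^\times$. These conditions and the sign do not change when $I$ is replaced by $I\triangle I'$ with $I'\in\cJ_0$. So $2^k$ divides $E$.

If $n=0$, then $\emptyset$ and $[s]$ are distinct elements of $\cJ_0$. If $n$ is odd, then $E(1,0)=0$ by (E2). If $n>0$ is even, then $\cJ_1$ acts freely on $\cJ$ and preserves the parity of $n_I$.
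\end{proof}

\begin{example}
Let $\mathcal C\subset\mathbb F_2^D$ be a linear code that contains $(1,\ldots,1)$ and has only words of even weight. The standard basis vectors span a Gorenstein simplex $P$ for the lattice $M=\Z^D+\frac12\mathcal C$. Here $m=(\frac12,\ldots,\frac12)$, $\ell=(1,\ldots,1)$, $n=0$ and $\St(K,t)=t^r$. We find $E=|\cJ_0|=|\mathcal C\cap\mathcal C^\perp|$.

For the self-dual Hamming code of length $8$ we get $P\cong P^\times$ and $E=16$. A word of weight $4$ and its complement give faces $F,G$ of $P$. Each of $F,G,F^*,G^*$ belongs to the code $\{0000,1111\}$, so it has codegree $2$ and stringy $E$-function $2$. Since $16^2\neq2^4$, the product formula proposed in \cite[Question 6.4]{NS} does not hold.
\end{example}

\section{The elliptic function of a Gorenstein polytope}\label{elliptic}

It remains to prove (E3) and (E5). We obtain both from a function that is, up to normalisation, an elliptic genus. The lattice series defining it and the use of a unimodular subdivision go back to the work of Borisov and Libgober on Calabi-Yau hypersurfaces \cite{BL1,BL2}. The passage from divisibility at one half period to the signature follows Landweber's proof of Ochanine's theorem \cite{La}. In our setting the divisibility comes from a free action of $\cJ_1$ on the terms of the series.

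Let $\im\tau>0$, $q=\ee(\tau)$, $q^{1/2}=\ee(\tau/2)$, $\zeta=\ee(z)$ and $\Lambda_\tau=\Z+\Z\tau$. The function
\[ \vartheta(z)=\bigl(\ee(z/2)-\ee(-z/2)\bigr)\prod_{j\geq1}\frac{(1-q^j\zeta)(1-q^j\zeta^{-1})}{(1-q^j)^2} \]
has simple zeros exactly on $\Lambda_\tau$ and satisfies
\begin{gather*}
\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-\ee(-z-\tau/2)\,\vartheta(z),\\
\vartheta(z/\tau;-1/\tau)=\tau^{-1}\ee(z^2/2\tau)\,\vartheta(z;\tau).
\end{gather*}
Put $\kappa(\alpha,\beta)=-\vartheta(\alpha+\beta)/(\vartheta(\alpha)\vartheta(\beta))$. If $\xi=\im\alpha/\im\tau\notin\Z$ and $\beta\notin\Lambda_\tau$, then
\begin{equation}\label{kron}
\kappa(\alpha,\beta)=\sum_{j\in\Z}\ee(j\alpha)\,\frac{\ee(-\lfloor\xi\rfloor(\beta+j\tau))}{1-\ee(\beta+j\tau)} .
\end{equation}
For $0<\xi<1$ this is Kronecker's identity \cite[Ch.\ VIII]{We}. The general case follows from $\kappa(\alpha+\tau,\beta)=\ee(-\beta)\kappa(\alpha,\beta)$.

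Fix a subdivision of $K$ into cones that are unimodular for $M$; new rays of any degree are allowed. For a maximal cone $\sigma$, let $p_{\sigma,1},\ldots,p_{\sigma,D}$ be its generators and $p^*_{\sigma,1},\ldots,p^*_{\sigma,D}$ the dual basis of $N$. For $\alpha\in M_{\mathbb C}$ and $\beta\in N_{\mathbb C}$ define the meromorphic function
\[ \Theta(\alpha,\beta)=\sum_\sigma\prod_{j=1}^D\kappa\bigl(\pr{\alpha}{p^*_{\sigma,j}},\pr{p_{\sigma,j}}{\beta}\bigr).\]
It is invariant under translation by $M\times N$ and under $\tau\mapsto\tau+1$. For $x\in M$ and $y\in N$, each summand, and hence $\Theta$, satisfies
\begin{equation}\label{trans}
\begin{gathered}
\Theta(\alpha+\tau x,\beta)=\ee(-\pr{x}{\beta})\,\Theta(\alpha,\beta),\qquad
\Theta(\alpha,\beta+\tau y)=\ee(-\pr{\alpha}{y})\,\Theta(\alpha,\beta),\\
\Theta(\alpha/\tau,\beta/\tau;-1/\tau)=\tau^D\ee(\pr{\alpha}{\beta}/\tau)\,\Theta(\alpha,\beta;\tau).
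\end{gathered}
\end{equation}

We have to show that the poles introduced by the subdivision cancel. Consider the rational function
\[ \Phi(\beta)=\sum_{x\in K\cap M}\ee(\pr{x}{\beta})=\frac{\sum_{x\in\mathcal A}Q_x\,\ee(\pr{x}{\beta})}{\prod_{x\in V}(1-\ee(\pr{x}{\beta}))},\]
where $\mathcal A\subset M$ is finite and the $Q_x$ are nonzero integers. Put
\[ \mathcal Z=\sum_{x\in V}[0,x],\qquad\Omega=\{\xi\in M_\R\mid0<\pr{\xi}{y}<1\text{ for all }y\in V^\times\}.\]

\begin{lemma}\label{zono}
The set $\mathcal A+\Omega$ lies in the interior of the zonotope $\mathcal Z$.
\end{lemma}

\begin{proof}
We use a generic shift as in \cite{BeS}. For $\xi\in\Omega$, a point $x\in M$ lies in $K$ if and only if $x+\xi$ does. So for any subdivision of $K$ into rational simplicial cones and for generic $\xi\in\Omega$,
\begin{equation}\label{shift}
K\cap M=\bigsqcup_{\sigma\text{ maximal}}(\sigma-\xi)\cap M .
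\end{equation}
Apply this to a triangulation without new rays. The generating function of $(\sigma-\xi)\cap M$ has denominator $\prod_{x\in V\cap\sigma}(1-\ee(\pr{x}{\beta}))$, and the exponents of its numerator lie in $\sum_{x\in V\cap\sigma}[0,x]-\xi$. Clearing denominators gives $\mathcal A+\xi\subset\mathcal Z$. The claim follows since $\mathcal Z$ is closed and the generic $\xi$ are dense in the open set $\Omega$.
\end{proof}

\begin{lemma}\label{series}
The function $\Theta$ is holomorphic wherever $\xi:=\im\alpha/\im\tau\in\Omega$ and $\pr{x}{\beta}\notin\Lambda_\tau$ for all $x\in V$. There it is given by the locally uniformly convergent series
\[ \Theta(\alpha,\beta)=\sum_{y\in N}\ee(\pr{\alpha}{y})\,\Phi(\beta+\tau y).\]
\end{lemma}

\begin{proof}
Let $\mu(y)=\sum_{x\in V}\min(0,\pr{x}{y})$ be the minimum of $y$ on $\mathcal Z$. For $b\notin\Lambda_\tau$ we have $|1-\ee(b)q^j|\geq\mathrm{const}\cdot|q|^{\min(0,j)}$ for all $j\in\Z$, with a positive constant that is locally uniform in $(b,\tau)$. Hence
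\begin{equation}\label{estimate}
|\ee(\pr{\alpha}{y})\,\Phi(\beta+\tau y)|\leq\mathrm{const}\cdot\sum_{x\in\mathcal A}|q|^{\pr{x+\xi}{y}-\mu(y)} .
\end{equation}
By Lemma~\ref{zono} the exponents are bounded below by a positive multiple of $\|y\|$, locally uniformly in $\xi$. So the series defines a holomorphic function.

Now let $\xi$ and $\beta$ be generic. By (\ref{kron}), the summand of $\Theta$ indexed by $\sigma$ is $\sum_{y\in N}\ee(\pr{\alpha}{y})\Phi_\sigma(\beta+\tau y)$, where $\Phi_\sigma$ is the generating function of
\[ (\sigma-\xi)\cap M=\Bigl\{\sum_ja_jp_{\sigma,j}\Bigm|a_j\in\Z,\ a_j\geq-\lfloor\pr{\xi}{p^*_{\sigma,j}}\rfloor\Bigr\}.\]
By (\ref{shift}) we have $\sum_\sigma\Phi_\sigma=\Phi$. So $\Theta$ agrees with the series on a dense open subset of the domain, which proves the lemma.
\end{proof}

\begin{proposition}\label{psi}
The function $\psi(z;\tau)=\vartheta(z)^{2r}\,\Theta(zm,-z\ell)$ is defined and holomorphic for $z\notin\Lambda_\tau$. Moreover,
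\begin{itemize}
\item[(1)] $\psi$ is $\Lambda_\tau$-periodic, it is invariant under $\tau\mapsto\tau+1$, and $\psi(z/\tau;-1/\tau)=\tau^n\psi(z;\tau)$,
\item[(2)] $\psi$ has a pole of order at most $n$ at $z=0$,
\item[(3)] for $\im z>0$, $\psi(z;\tau)$ tends to $\psi_0:=E(\zeta,1)/(1-\zeta)^n$ as $\im\tau\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
If $0<\im z<\im\tau$, then Lemma~\ref{series} applies at $(zm,-z\ell)$. Every pair $(z,\tau)$ with $z\notin\Lambda_\tau$ can be moved into this range by a lattice translation, if necessary after passing to $(z/\tau,-1/\tau)$. So (\ref{trans}) shows that $\Theta$ is holomorphic at $(zm,-z\ell)$ for all $z\notin\Lambda_\tau$. Under $z\mapsto z+\tau$ and $(z,\tau)\mapsto(z/\tau,-1/\tau)$, the function $\Theta(zm,-z\ell)$ is multiplied by $\ee(2rz+r\tau)$ and $\tau^D\ee(-rz^2/\tau)$ respectively. This gives (1).

For (2), fix $\tau$. Near the origin write $\Theta=H/(\lambda_1\cdots\lambda_e)$, with linear forms $\lambda_j$ and a holomorphic function $H$ that is divisible by none of them. Along a generic line through the origin, each factor $\kappa$ has at most a simple pole. So $H$ vanishes to order at least $e-D$ at the origin. Since $\Theta$ is holomorphic at $(zm,-z\ell)$ for small $z\neq0$, no $\lambda_j$ vanishes at $(m,-\ell)$. Hence $\Theta(zm,-z\ell)$ has a pole of order at most $D$, and $\psi$ has one of order at most $D-2r$.

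For (3), the estimate (\ref{estimate}) takes the form
\[ |\zeta^{\pr{m}{y}}\Phi(-z\ell+\tau y)|\leq\mathrm{const}\cdot|\zeta|^{\pr{m}{y}}\sum_{x\in\mathcal A}|q|^{\pr{x}{y}-\mu(y)},\]
with one constant for all $|q|\leq|\zeta|/2$. The exponents of $|q|$ are nonnegative, since $0$ lies in the closure of $\Omega$. So the bound at $|q|=|\zeta|/2$ is a summable majorant, and we may take the limit term by term.

If $y\notin K^\vee$, there is $\xi\in\Omega$ with $\pr{\xi}{y}<0$. Then all the exponents are positive by Lemma~\ref{zono}, and the term tends to $0$. If $y\in\relint F^*$, then $\Phi(\beta+\tau y)$ tends to the generating function of $F\cap M$. Using reciprocity for $F^*$, we find that $\Theta(zm,-z\ell)$ tends to
\[ \sum_{F\leq K}\frac{h^*_F(\zeta^{-1})}{(1-\zeta^{-1})^{\dim F}}\cdot\frac{(-1)^{\dim F^*}h^*_{F^*}(\zeta^{-1})}{(1-\zeta^{-1})^{\dim F^*}}=\frac{\zeta^{-r}E(1,\zeta^{-1})}{(\zeta^{-1}-1)^D}.\]
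The equality is Lemma~\ref{coset}~(3), summed over $M/L$ and $N/L^\times$. Finally $\vartheta(z)^{2r}$ tends to $\zeta^r(\zeta^{-1}-1)^{2r}$, and $E(1,\zeta^{-1})=\zeta^{-n}E(\zeta,1)$ by (E1).
\end{proof}

If $f$ satisfies (E1) and $g(u)=f(u,1)$, then $e^{-nt/2}g(e^t)$ is an even function of $t$. Differentiating twice shows that (E3) is equivalent to
\begin{equation}\label{LW}
e^{-nt/2}g(e^t)=g(1)\Bigl(1+\frac{n}{24}t^2\Bigr)+O(t^4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{known}~(1) and Proposition~\ref{boundary}, we may assume $n\geq1$, and only (E3) and (E5) for $2^{-k}E$ remain to be shown. We divide the Weierstrass function by $(2\pi i)^2$, so that
\[ \wp=\frac1{12}+\sum_{j\geq1}\frac{j\,(\zeta^j+\zeta^{-j}q^j-2q^j)}{1-q^j}\qquad(|q|<|\zeta|<1),\]
and we let a prime denote $\zeta\,d/d\zeta$. As $\im\tau\to\infty$, $\wp$ tends to $\wp_0=\frac1{12}+\frac{\zeta}{(1-\zeta)^2}$ for $\zeta\neq1$, together with its derivatives.

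Put $w_{2j}=\wp^j$ and $w_{2j+3}=\wp^j\wp'$ for $j\geq0$. By Proposition~\ref{psi}~(1) and (2) there is a unique expansion
\[ \psi=\sum_{0\leq j\leq n,\ j\neq1}f_j(\tau)\,w_j ,\]
and $f_j$ transforms with weight $n-j$ under $SL_2(\Z)$. By Cramer's rule the $f_j$ can be computed from the values of $\psi$ at finitely many general points $z$ with $\im z>0$. The limits of the $w_j$ are linearly independent. So the $f_j$ are holomorphic, and by Proposition~\ref{psi}~(3) they converge as $\im\tau\to\infty$. Thus they are modular forms, and $\psi\to\psi_0$ for all $\zeta\neq1$.

There are no nonzero modular forms of weight $1$, $2$ or $3$. For $\zeta=e^t$ we have $\wp_0=t^{-2}(1+O(t^4))$. Hence $t^n\psi_0=\mathrm{const}+O(t^4)$. Since $e^{-nt/2}E(e^t,1)=(-2\sinh(t/2))^n\psi_0$, we obtain (\ref{LW}), and with it (E3).

If $n$ is odd, then $E(-1,1)=0$ by (E1). So let $n=2\nu>0$. We claim that
\begin{equation}\label{div}
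\text{the coefficients of }\psi(\tau/2;\tau)\text{ as a series in }q^{1/2}\text{ lie in }2^{k+1}\Z .
\end{equation}
As $\vartheta(\tau/2)^{2r}$ is a unit of $\Z((q^{1/2}))$, it suffices to prove the same for
\[ \Theta(\tau m/2,-\tau\ell/2)=\sum_{y\in N}T(y),\qquad T(y)=q^{\pr{m}{y}/2}\,\Phi\bigl(\tau(y-\ell/2)\bigr).\]
Each $T(y)$ has a Laurent expansion with integer coefficients on $0<|q^{1/2}|<1$.

For $I\subset[s]$, let $\rho_I$ be the linear map of $N_{\mathbb C}$ that changes the sign of the components in $I$. Let $I\in\cJ_0$ or $I=[s]$. Then $D_I$ is even. Also, $\rho_I(y-\ell/2)=(y-2y_I+\ell_I)-\ell/2$, so $\rho_I$ preserves $N-\ell/2$; for $I\in\cJ_0$ we use here that $2\Gamma_i^\times=0$. Thus $\cJ_1$ acts on $N-\ell/2$. The action is free, because every point of $N-\ell/2$ takes values in $\frac12+\Z$ on $V$, and so has no zero component.

Next, write
\[ \ee(\pr{m}{\beta}/2)\,\Phi(\beta)=\sum_{c\in M/L}\prod_i\Psi_i(c_i,\beta_i),\qquad\Psi_i(c_i,\beta_i)=\sum_{x\in K_i\cap c_i}\ee(\pr{x+m_i/2}{\beta_i}).\]
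By (\ref{recip}) and (\ref{interior}), $\Psi_i(c_i,-\beta_i)=(-1)^{D_i}\Psi_i(-c_i-m_i,\beta_i)$. Replacing $c_i$ by $-c_i-m_i$ for all $i\in I$ permutes $M/L$. Indeed, this map is $c\mapsto-c-m$ if $I=[s]$, and it is $c\mapsto c+m_I$ if $I\in\cJ_0$, by Lemma~\ref{factor}. So $\ee(\pr{m}{\beta}/2)\Phi(\beta)$ is invariant under $\cJ_1$. Its value at $\beta=\tau(y-\ell/2)$ is $\ee(-r\tau/4)T(y)$. The terms $T(y)$ therefore come in groups of $2^{k+1}$ equal ones. By locally uniform convergence, every Laurent coefficient of the sum is a convergent series of elements of $2^{k+1}\Z$. This proves (\ref{div}).

At a half period put $\delta=12\wp$ and $\varepsilon=\wp''/2$. There we have $\wp'=0$, $\wp''=6\wp^2-g_2/2$ and $4\wp^3-g_2\wp-g_3=0$. So $g_2$, $g_3$, and hence all the $f_j$, are polynomials in $\delta$ and $\varepsilon$. Consequently
\[ \psi=\sum_{0\leq j\leq\nu/2}a_j\,\delta^{\nu-2j}\varepsilon^j \]
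at each half period, with constants $a_j\in\mathbb C$ that are the same for all three. At $z=\tau/2$, the series for $\wp$ gives
\[ \delta\in1+q^{1/2}\Z[[q^{1/2}]],\qquad\varepsilon\in q^{1/2}+q\,\Z[[q^{1/2}]].\]
So (\ref{div}) and induction on $j$ show that $a_j\in2^{k+1}\Z$. At $z=1/2$ we have $\delta\to-2$, $\varepsilon\to1/16$ and $\psi\to E(-1,1)/4^\nu$ as $\im\tau\to\infty$. Hence
\[ E(-1,1)=(-1)^\nu\sum_{0\leq j\leq\nu/2}8^{\nu-2j}a_j .\]
This is divisible by $2\cdot2^k$, and by $16\cdot2^k$ if $\nu$ is odd.
\end{proof}

\begin{corollary}\label{low}
The nonzero stringy $E$-functions of nonempty Gorenstein polytopes of Calabi-Yau dimension at most $2$ are exactly the polynomials $2^kE(X;u,v)$, where $k\geq0$ and $X$ is a pair of points, an elliptic curve, a K3 surface or an abelian surface.
\end{corollary}

\begin{proof}
The case $n=0$ is part of Theorem~\ref{A}, and $\cE_1=\Z\,(1-u)(1-v)$. Let $n=2$, and let $h^{p,q}\geq0$ be the absolute values of the coefficients of $E/E(0,0)$. Then $h^{2,0}=1$ by (E2), $h^{1,1}=20-8h^{1,0}$ by (E3), and $h^{1,0}$ is even by (E4). So $(h^{1,0},h^{1,1})$ is $(0,20)$ or $(2,4)$. Conversely, all the listed polynomials come from CICYs, namely from products of pairs of points in $\PP^1$, plane cubics and quartic surfaces.
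\end{proof}

\section{Gorenstein polytopes and complete intersections}\label{cicy}

Let $\mathcal S_n$ be the group generated by the Hodge polynomials of $n$-dimensional CICYs. By Theorems~\ref{known}~(3) and~\ref{A}, each group in Theorem~\ref{B} is contained in the next. In this section we show that $\cE_n\subset\mathcal S_n$.

By a \textit{Fano intersection} we mean a general complete intersection $Y$ in some $\PP^{k_1}\times\cdots\times\PP^{k_l}$ whose multidegrees add up to at most $k_i$ in each coordinate $i$. Cutting $Y$ with one more general hypersurface gives an ample anticanonical divisor $\partial Y$, which is a CICY. A \textit{virtual} Fano intersection is a formal integral combination of Fano intersections of the same dimension. We extend $\partial$, Hodge polynomials and Chern numbers linearly, and write $\chi(Y)=E(Y;u,1)$.

Let $\xi_i$ be the Chern roots of $Y$ and let $Q(x)=x(1-ue^{-x})/(1-e^{-x})$. The Hirzebruch-Riemann-Roch theorem and adjunction give
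\begin{equation}\label{HRR}
\chi(Y)=\int_Y\prod_iQ(\xi_i),\qquad\chi(\partial Y)=\int_Y\frac{c_1(Y)}{Q(c_1(Y))}\prod_iQ(\xi_i).
\end{equation}
So both depend only on the class of $Y$ in the complex bordism ring $\Omega^U$. By Milnor's theorem \cite{Sto}, this ring is generated by the projective spaces and the hypersurfaces of bidegree $(1,1)$ in $\PP^i\times\PP^j$. Hence \textit{every bordism class contains a virtual Fano intersection whose Hodge polynomial lies in $\Z[uv]$.}

The operator $\partial$ on bordism classes goes back to Conner and Floyd \cite{CF}. It was used in \cite{LLP} to find Calabi-Yau generators of the $SU$-bordism ring with $2$ inverted.

For $j\geq1$ let $X_j\subset\PP^{j+1}$ be a general hypersurface of degree $j+2$. Then $E(X_j;u,0)=1+(-u)^j$.

\begin{lemma}\label{inner}
If $f\in\cE_n$ and $f(u,0)=f(u,1)=0$, then $f\in\mathcal S_n$.
\end{lemma}

\begin{proof}
The polynomials satisfying (E1), for all $n$, form the graded polynomial ring $\mathcal H=\Z[A,B,C]$, where $A=1+uv$ and $B=u+v$ have degree $1$ and $C=uv$ has degree $2$ \cite[Thm.\ 6]{KoS}. The Hodge polynomials of virtual Fano intersections form a subring $\mathcal F$. It contains $A=E(\PP^1)$ and $C=A^2-E(\PP^2)$.

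Let $Y_j\subset\PP^{j+3}$ be a general hypersurface of degree $j+2$. A general divisor of bidegree $(1,1)$ in $\PP^1\times Y_j$ is the blow-up of $Y_j$ along $X_j$. Both it and $Y_j$ are Fano intersections, so $C\cdot E(X_j)\in\mathcal F$. As a polynomial in $B$, $E(X_j)$ has leading term $(-B)^j$. Thus $1,E(X_1),E(X_2),\ldots$ is a basis of $\mathcal H$ over $\Z[A,C]$, and $C\mathcal H\subset\mathcal F$.

Let $f_{<n}$ be the part of $f$ of total degree less than $n$ in $u,v$. It is divisible by $uv$. Put
\[ h_1=f_{<n}+(uv)^{n+1}f_{<n}(u^{-1},v^{-1}),\qquad h=h_1-v^{n+1}h_1(u/v,1).\]
Then $h\in C\mathcal H$ has degree $n+1$ in $\mathcal H$, and $h_{<n}=f_{<n}$ and $h(u,1)=0$. Choose a virtual Fano intersection $Y$ with $E(Y)=h$, and a bordant one $Y'$ with $E(Y')\in\Z[uv]$. Since $\chi(Y')=\chi(Y)=0$, we have $E(Y')=0$.

Now $f'=E(\partial Y)-E(\partial Y')$ lies in $\mathcal S_n$. By the Lefschetz hyperplane theorem $f'_{<n}=f_{<n}$, so $f-f'$ is homogeneous of degree $n$ in $u,v$ by (E1). By (\ref{HRR}) it vanishes for $v=1$. Hence $f=f'$.
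\end{proof}

We turn to the specialisation $v=1$. It maps $\mathcal H$ to the graded ring $\Z[a,b]$, where $a=1+u$ has degree $1$ and $b=u$ has degree $2$. For $g=\sum_jg_ja^{n-2j}b^j$, condition (\ref{LW}) reads
\begin{equation}\label{LW2}
\sum_j2^{n-2j}(n-3j)\,g_j=0 .
\end{equation}
Let $J_n$ be the group of such $g$, where for odd $n$ we also require $g_0=g(0)=0$. By (\ref{LW}), $J=\bigoplus_nJ_n$ is a ring. It contains the following elements, indexed by their degrees:
\[
\begin{array}{c|cccc}
g&\gamma_2=a^2+8b&\gamma_3=ab&\gamma_4=b(a^2+2b)&\gamma_8=b^3(a^2-b)\\\hline
g(1)&12&2&6&3\\
g(-1)&-8&0&2&-1
\end{array}
\]
They satisfy $4\gamma_8=\gamma_2\gamma_3^2-\gamma_4^2$. They correspond to the $q^0$-terms of Gritsenko's generators of the ring of integral weak Jacobi forms of weight $0$ \cite{Gr}, and the first assertion below is the counterpart of his structure theorem. Let $\mathfrak a$ be the ideal $(2,\gamma_3,\gamma_4)$ of $J$.

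\begin{lemma}\label{ring}
We have $J=\Z[\gamma_2,\gamma_3,\gamma_4,\gamma_8]$, and $f(u,1)\in\mathfrak a$ for every $f\in\cE_n$.
\end{lemma}

\begin{proof}
Let $g\in J_n$. If $\gamma_3$ divides $g$ in $\Z[a,b]$, the quotient again satisfies (\ref{LW}), because $\gamma_3(1)\neq0$. For odd $n$ this gives $g\in\gamma_3J$. For $n=0$ we have $g=g_0$, and for $n=2$ we have $g=g_0\gamma_2$.

Let $n=2\nu\geq4$. Choose $\lambda\in\Z$ such that $g'=g-g_0\gamma_2^\nu-\lambda\gamma_2^{\nu-2}\gamma_4$ is divisible by $b^2$. For $\nu=2,3$, equation (\ref{LW2}) gives $g'_\nu=0$, and we put $\omega=0$. For $\nu\geq4$ it gives
\[ \nu g'_\nu\equiv4(3-\nu)g'_{\nu-1}\pmod{16}.\]
So $g'_\nu$ is divisible by $1,8,2,16$ for $\nu\equiv0,1,2,3\pmod4$ respectively. In these four cases let $\omega$ be $\gamma_8^{\lfloor\nu/4\rfloor}$ times $1,\gamma_2,\gamma_4,\gamma_2\gamma_4$. Then $\omega$ is divisible by $b^2$, and its coefficient of $b^\nu$ is $\pm1,\pm8,\pm2,\pm16$. In every case, $g'-\lambda'\omega$ is divisible by $a^2b^2=\gamma_3^2$ for some $\lambda'\in\Z$. Thus
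\[ g=g_0\gamma_2^\nu+\lambda\gamma_2^{\nu-2}\gamma_4+\lambda'\omega+\gamma_3^2g''\qquad\text{with }g''\in J.\]
The first assertion follows by induction on $n$.

Now let $g=f(u,1)$ with $f\in\cE_n$. Then $g\in J_n$, and $g_0=f(1,0)$ is even. It remains to see that $\lambda'\omega\in\mathfrak a$ when $\nu\geq4$ and $\nu\equiv0,1\pmod4$. In the first case $g(-1)\equiv\lambda'\pmod2$, and in the second $g(-1)\equiv8\lambda'\pmod{16}$. So $\lambda'$ is even by (E5).
\end{proof}

To realise $\gamma_8$ we need the following variety. It is suggested by the role of the quaternionic projective plane, whose complexification is $\mathrm{Gr}(2,6)$, in $SU$-bordism \cite{CL}.

\begin{example}\label{eightfold}
Let $U$ be the dual of the tautological bundle on $G=\mathrm{Gr}(2,9)$, and put $U'=U\otimes\det U$. Then $c_1(U')=3c_1(U)$ and $c_2(U')=c_2(U)+2c_1(U)^2$. The zero locus $X$ of a general section of the globally generated bundle $(U')^{\oplus3}$ is smooth of dimension $8$ with trivial canonical bundle. Its Euler number is
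\[ \int_Gc(G)\,c(U')^{-3}c_2(U')^3 .\]
Modulo $2$ we may replace $U'$ by $U$. The integral then becomes the Euler number $15$ of $\mathrm{Gr}(2,6)$, the zero locus of a general section of $U^{\oplus3}$. So $X$ has odd Euler number.
\end{example}

\begin{lemma}\label{genus}
Every element of $\mathfrak a$ of degree $n$ equals $\chi(\partial Y)$ for a virtual Fano intersection $Y$ of dimension $n+1$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the graded group of all $\chi(\partial Y)$. Let $R\subset\Omega^U$ be the subring of classes whose Chern numbers involving $c_1$ all vanish. For $Y'\in R$, (\ref{HRR}) gives $\chi(\partial(Y\times Y'))=\chi(\partial Y)\chi(Y')$. So $\mathfrak b$ is a module over the ring $\chi(R)$, and $\mathfrak b\subset\chi(R)$. It suffices to show that $2,\gamma_3,\gamma_4\in\mathfrak b$ and $\gamma_2,\gamma_8\in\chi(R)$.

We have $\chi(\partial\PP^1)=2$. The class $W=9\,\PP^1\times\PP^1-8\,\PP^2$ has $c_1^2=0$, so $W\in R$, and $\chi(W)=\gamma_2$.

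The threefolds $\partial\PP^4$ and $\partial(\PP^2\times\PP^2)$ have Euler numbers $-200$ and $-162$. As $J_3=\Z\gamma_3$, they give $-100\gamma_3$ and $-81\gamma_3$. Hence $\gamma_3\in\mathfrak b$.

The sextic in $\PP^5$ and the complete intersection of type $(2,5)$ in $\PP^6$ have $\chi(\mathcal O)=2$ and Euler numbers $2610$ and $2190$. As $J_4=\Z\gamma_2^2+\Z\gamma_4$, they give $2\gamma_2^2+387\gamma_4$ and $2\gamma_2^2+317\gamma_4$. Since $2\gamma_2^2\in\mathfrak b$ and $\gcd(387,317)=1$, we get $\gamma_4\in\mathfrak b$.

Finally, let $X$ be as in Example~\ref{eightfold}. Then $X\in R$, and $\chi(X)\in J_8$ by the Libgober-Wood identity \cite{LW}. By Lemma~\ref{ring} we have $\chi(X)\in\lambda\gamma_8+\Z[\gamma_2,\gamma_3,\gamma_4]$ for some $\lambda\in\Z$, and evaluation at $u=1$ shows that $\lambda$ is odd. So $\chi(R)$ contains $\lambda\gamma_8$ and $4\gamma_8$, and hence $\gamma_8$.
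\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The group $\cE_0=2\Z$ is generated by $E(\partial\PP^1)$. Let $n\geq1$ and $f\in\cE_n$. By (E2) and (E4), $f(u,0)$ is palindromic in $-u$, with an even middle coefficient if $n$ is even. So it is an integral combination of $1+(-u)^n$ and the products $(1+(-u)^j)(1+(-u)^{n-j})$ with $0<j<n$. After subtracting multiples of $E(X_n)$ and $E(X_j\times X_{n-j})$, we may assume that $f(u,0)=0$.

By Lemmas~\ref{ring} and~\ref{genus}, $f(u,1)=\chi(\partial Y)$ for a virtual Fano intersection $Y$. By Kodaira vanishing,
\[ E(\partial Y;u,0)=\lambda\,(1+(-u)^n),\qquad\lambda=\chi(\mathcal O_Y).\]
If $n$ is even, then $2\lambda=E(\partial Y;0,1)=f(0,1)=0$. If $n$ is odd, we replace $Y$ by $Y-\lambda W^{(n+1)/2}$. This makes $\lambda$ zero, and by (\ref{HRR}) it does not change $\chi(\partial Y)$. In both cases Lemma~\ref{inner} applies to $f-E(\partial Y)$, so $f\in\mathcal S_n$.
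\end{proof}

For divisibility results on Euler numbers of manifolds with $c_1=0$ we refer to \cite{Gr,LY}; their elliptic genera are determined in \cite{BY}. For Gorenstein polytopes the answer is as follows.

\begin{corollary}
Let $n\geq2$, and let $P$ run over the Gorenstein polytopes of Calabi-Yau dimension $n$ with $E_{st}(P)\neq0$. The stringy Euler numbers $E_{st}(P;1,1)$ have greatest common divisor $2^\alpha3^\beta$, where
\[ \alpha=\begin{cases}1&n\equiv0,3,4\pmod8,\\2&n\equiv6,7\pmod8,\\3&n\equiv1,2,5\pmod8,\end{cases}\qquad\beta=\begin{cases}0&3\mid n,\\1&3\nmid n.\end{cases}\]
The same is true for the quotients $E_{st}(P;1,1)/E_{st}(P;0,0)$.
\end{corollary}

\begin{proof}
By Theorems~\ref{A} and~\ref{B}, the polynomials $E_{st}(P)$ generate $\cE_n$, and so do the polynomials $E_{st}(P)/E_{st}(P;0,0)$. By Lemmas~\ref{ring} and~\ref{genus}, setting $v=1$ maps $\cE_n$ onto the part of $\mathfrak a$ of degree $n$. This part is spanned by the monomials in $2,\gamma_2,\gamma_3,\gamma_4,\gamma_8$ of degree $n$ that involve $2$, $\gamma_3$ or $\gamma_4$. We evaluate them at $u=1$ with the table above.

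For $n\equiv0,1,\ldots,7\pmod8$, the least $2$-adic valuation is attained by a power of $\gamma_8$ times
\[ 2,\quad\gamma_3^3,\quad2\gamma_2,\quad\gamma_3,\quad\gamma_4,\quad\gamma_2\gamma_3,\quad\gamma_3^2,\quad\gamma_3\gamma_4 \]
respectively. The least $3$-adic valuation is attained by $\gamma_3^j$, $\gamma_4\gamma_3^j$ or $2\gamma_2\gamma_3^j$, according to $n$ modulo $3$. No other primes occur.
\end{proof}

\begin{remark}\label{sharp}
${}$
\begin{itemize}
\item[(1)] Both parity conditions distinguish Gorenstein polytopes from arbitrary Calabi-Yau manifolds. The Hilbert square of a K3 surface has $\chi(\mathcal O)=3$ and violates (E4). The eightfold of Example~\ref{eightfold} violates (E5).
\item[(2)] The divisibility by $16$ does not follow from the other conditions. For $n=10$, the polynomial $f=(uv)^3(1+uv+u^2v^2)(1+10uv+u^2v^2)$ satisfies (E1)--(E4) and has $f(-1,1)=8$.
\item[(3)] Negative coefficients are needed in general to write $E_{st}(P)$ in terms of CICYs. Let $P$ be the third dilate of the standard $8$-simplex. The proper faces of $K^\vee$ are unimodular, so only $\{0\}$ and $K$ contribute, and $E_{st}(P)$ is $1+(uv)^3$ plus a cubic form. The coefficient of $uv$ is zero, which is impossible for a smooth projective threefold.
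\end{itemize}
\end{remark}

\section{Questions for further investigation}\label{questions}

Theorem~\ref{B} describes the group generated by the stringy $E$-functions. We have determined the individual polynomials only for $n\leq2$. For $n=3$ the same problem contains that of finding the Hodge numbers of all Calabi-Yau threefolds given by nef-partitions. Proposition~\ref{boundary} suggests a more accessible first step.

\begin{question}
Which polynomials occur as $E_{st}(P;u,0)$\,?
\end{question}

The generators in Section~\ref{cicy} are complete intersections of varying codimension, so the corresponding polytopes have varying index.

\begin{question}
Let $n\geq3$. Do the reflexive polytopes of dimension $n+1$ generate the group of all $f\in\cE_n$ for which $f(u,0)$ is a multiple of $1+(-u)^n$\,?
\end{question}

\end{document}
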